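\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Convection induced and spontaneous symmetry breaking in wave mixing far from threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain closed expressions for the intensity ratio and the velocity of the traveling waves of a degenerate optical parametric oscillator with convection (walk-off), without expanding in the distance from threshold. We prove that the full model has solutions obeying them, with explicit error bounds, up to intensities that grow linearly with the signal detuning. The asymmetry has a sharp ceiling and eventually decreases with the pump, while the velocity grows as its square root. The symmetry also breaks without convection, and two stable waves moving in opposite directions can coexist.
\end{abstract}

\maketitle

Convection removes the reflection symmetry of a pattern forming system and sets its patterns in motion, in fluids \cite{Cross} as well as in optical cavities \cite{Santagiustina}. It can also unbalance the two Fourier components of a pattern. In a degenerate optical parametric oscillator (DOPO), where convection is the walk-off between signal and pump, one of the two off-axis signal beams becomes brighter than the other \cite{Twin}. Zambrini, San Miguel, Durniak and Taki \cite{Zambrini} explained this {\em nonlinear symmetry breaking} with a Ginzburg-Landau equation, which determines the intensity ratio and the velocity to first order in the distance from threshold. Related effects were later found for dissipative solitons \cite{Coulibaly} and in fiber cavities \cite{Leo}. At finite amplitude, velocity selection has been analyzed for solitons \cite{Skryabin} and pulse trains \cite{Bogdanov}. For periodic patterns there are approximate stationary rolls \cite{Oppo} and the three-mode solutions used for microresonators \cite{Puzyrev,Talenti}. A three-mode truncation, however, omits the pump harmonics that are responsible for the asymmetry.

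Here we determine the asymmetry and the velocity at finite distance from threshold. We solve exactly the interaction of the two critical modes with the three pump modes that they drive, and we bound rigorously the effect of all other harmonics. The laws of Ref.~\cite{Zambrini} are the first-order terms of our solution. The complete expressions show that the asymmetry is bounded and is not monotonic in the pump, that it can arise without convection, and that convection need not fix either its sign or the direction of motion.

The model is the mean-field type I DOPO of Refs.~\cite{Zambrini,Model}, with fields that depend on the coordinate along the walk-off:
\begin{eqnarray}
\partial_t A_p&=&\gamma_p[-(1+i\Delta_p)A_p+ia_p\partial_x^2A_p-A_s^2+E_0],\nonumber\\
\partial_t A_s&=&\gamma_s[-(1+i\Delta_s)A_s+ia_s\partial_x^2A_s+A_pA_s^*-\alpha_s\partial_xA_s].\label{model}
\end{eqnarray}
The pump and signal envelopes $A_{p,s}$ have decay rates $\gamma_{p,s}$, detunings $\Delta_{p,s}$ and diffraction coefficients $a_{p,s}$. The input amplitude is $E_0$ and the walk-off is $\alpha_s$. We take $\Delta_s<0$, so that the signal appears with wave number $k_c=\sqrt{-\Delta_s/a_s}$ when $\mu=E_0/\sqrt{1+\Delta_p^2}$ exceeds 1.

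A traveling wave depends only on $\theta=k_cx+\omega t$. As in Ref.~\cite{Zambrini} we call $v=\omega/k_c$ its velocity, and we set
\begin{equation}
\rho=\frac{\gamma_p}{\gamma_s},\quad C=\Delta_p+4a_pk_c^2,\quad D=\frac{2\omega}{\gamma_p},\quad D_0=-\frac{2\alpha_sk_c}{\rho},\quad \nu=\frac{\rho}{2}(D-D_0).
\end{equation}
Thus $D$ measures the actual velocity and $D_0$ the convection; they coincide at threshold. We write $A_s=e^{i\varphi}\sum u_ne^{in\theta}$ with $n$ odd and $A_p=e^{2i\varphi}\sum p_le^{il\theta}$ with $l$ even, choosing $\varphi$ and the origin of $\theta$ so that $u_{\pm1}>0$. Equations (\ref{model}) become
\begin{eqnarray}
(1+i\sigma_n)u_n&=&\sum_l p_lu_{l-n}^*,\qquad \sigma_n=|\Delta_s|(n^2-1)+n\nu,\label{sig}\\
p_l&=&-g_l(u*u)_l\quad(l\neq0),\qquad \mu=|p_0+g_0(u*u)_0|,\label{pump}
\end{eqnarray}
where $*$ denotes convolution and $g_l^{-1}=1+i(\Delta_p+a_pk_c^2l^2+Dl/2)$. The phase of the $l=0$ equation only fixes $\varphi$. Let $r_l={\rm Re}\,g_l=|g_l|^2\le1$, and abbreviate $g_{\pm2}$ and $r_{\pm2}$ as $g_\pm=1/[1+i(C\pm D)]$ and $r_\pm$. We denote the intensities of the critical modes by $I_\pm=u_{\pm1}^2$, and the sequence of harmonics with $|n|\ge3$ by $h$. Multiplying Eq.~(\ref{sig}) for $n=\pm1$ by $u_{\pm1}$ gives
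\begin{eqnarray}
p_0\sqrt{I_+I_-}&=&(1\pm i\nu)I_\pm+g_\pm I_\pm^2-\xi_\pm,\label{crit}\\
\xi_\pm&=&-g_\pm I_\pm[2u_{\mp1}u_{\pm3}+(h*h)_{\pm2}]+u_{\pm1}\sum_{|n|\ge3}p_{n\pm1}u_n^*.\label{xi}
\end{eqnarray}

Let us first set $h=0$, which leaves five modes and gives $\xi_\pm=0$. The problem becomes explicit if we prescribe $D$ and the parametric energy flux $Q={\rm Re}\,p_0\sqrt{I_+I_-}>0$, and solve for the pump and the walk-off. The real part of Eq.~(\ref{crit}) is $I_\pm+P_\pm=Q$, where $P_\pm=r_\pm I_\pm^2$ are the intensities of the pump modes $\pm2k_c$. The imaginary part fixes $\nu$, and Eq.~(\ref{pump}) fixes $\mu$. All five-mode waves are therefore given by
\begin{eqnarray}
I_\pm&=&\frac{2Q}{1+\sqrt{1+4r_\pm Q}},\qquad \nu=\frac{(C+D)P_+-(C-D)P_-}{I_++I_-},\nonumber\\
\mu&=&R\,|1+i\nu+g_+I_++2g_0I_-|,\qquad D_0=D-\frac{2\nu}{\rho},\label{sol}
\end{eqnarray}
with the intensity ratio
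\begin{equation}
R^2=\frac{I_+}{I_-}=\frac{1+\sqrt{1+4r_-Q}}{1+\sqrt{1+4r_+Q}}=1+\frac{4CD\,r_+r_-I_-}{1+r_+(I_++I_-)}.\label{R}
\end{equation}
For small $Q$, put $\beta=2r_0+(g_++g_-^*)/2$. Then $\mu-1\simeq Q\,{\rm Re}\,\beta$, $\nu\simeq-Q\,{\rm Im}\,\beta$ and $R^2-1\simeq4CD_0r_+r_-Q$. This $\beta$ is the self-coupling coefficient of Ref.~\cite{Zambrini}, and we recover Eqs.~(6) and (7) of that paper.

Our central result is that Eqs.~(\ref{sol}) and (\ref{R}) describe the full model at finite amplitude. Define
\begin{equation}
M=\max I_\pm,\qquad P=\max P_\pm,\qquad \Gamma=\sqrt{1+64\Delta_s^2}-1,\qquad \eta=\frac{16M}{\Gamma}.
\end{equation}
Here $\Gamma$ is the distance between the thresholds of the modes $3k_c$ and $k_c$. {\em For every $Q$ and $D$ such that $\eta\le1/5$, Eqs.~(\ref{model}) have an exact traveling wave of velocity $\gamma_pD/(2k_c)$, with intensities $\hat I_\pm$, at a pump $\hat\mu$ and a walk-off $\hat D_0=D-2\hat\nu/\rho$, where}
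\begin{equation}
\left|\frac{\hat I_\pm}{I_\pm}-1\right|\le\eta\frac{P}{Q},\qquad |\hat\nu-\nu|\le6\eta\sqrt P,\qquad |\hat\mu-\mu|\le15\eta M.\label{bounds}
\end{equation}
No condition is placed on $\Delta_p$, $a_p$ or $\rho$. The small parameter is $M/\Gamma$ instead of $\mu-1$, so that for large detuning intensities up to about $|\Delta_s|/10$ are covered.

To prove this, note that the larger of $P_\pm$ belongs to the weaker signal mode. Hence $\sqrt P\le I_\pm\le M\le Q$, and $\epsilon=\eta P/Q$ satisfies $\epsilon\le\eta\min(1,\sqrt P)$. Consider the closed convex set
\begin{equation}
|\xi_\pm|\le\eta P,\qquad \sum_{|n|\ge3}|u_n|\le H,\qquad H=\frac{4\sqrt{PM}}{\Gamma}=\frac{\eta}{4}\sqrt{\frac PM}\le\frac{\sqrt M}{20}.\label{set}
\end{equation}
For any $(\xi_\pm,h)$ in it, we solve Eq.~(\ref{crit}) at the given $Q$ and $D$ and mark the results with a hat. The real part reads $\hat I_\pm+r_\pm\hat I_\pm^2=Q+{\rm Re}\,\xi_\pm$, and the imaginary part gives
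\begin{equation}
\hat\nu=\frac{(C+D)r_+\hat I_+^2-(C-D)r_-\hat I_-^2+{\rm Im}(\xi_+-\xi_-)}{\hat I_++\hat I_-}.\label{nuhat}
\end{equation}
Then $\hat p_0=\hat B_\pm(\hat I_\pm/\hat I_\mp)^{1/2}$, with $\hat B_\pm=1\pm i\hat\nu+g_\pm\hat I_\pm-\xi_\pm/\hat I_\pm$. Equation (\ref{pump}) gives $\hat\mu$ and the other $p_l$. We finally compute new $\xi_\pm'$ from Eq.~(\ref{xi}), and new harmonics $u_n'=(1+i\sigma_n)^{-1}\sum_lp_lu_{l-n}^*$ for $|n|\ge3$. A fixed point of this continuous map solves Eqs.~(\ref{sig}) and (\ref{pump}).

Since $I_\pm(Q)$ is increasing and concave and vanishes at $Q=0$, we have $|\hat I_\pm/I_\pm-1|\le\epsilon\le0.2$, which is the first bound in (\ref{bounds}). Also $r_\pm\hat I_\pm^2\le P_\pm+|\xi_\pm|$. Therefore
\begin{equation}
u_{\pm1}\le m\equiv\sqrt{1.2M},\qquad |g_\pm|\hat I_\pm\le\Pi\equiv\sqrt{1.2P}\le1.1M,\qquad \frac{|\xi_\pm|}{\hat I_\pm}\le1.25\eta\sqrt P\le\frac M4 .
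\end{equation}
From $|C\pm D|r_\pm\le1/2$ we get $|\hat\nu|\le0.85M$, and then $|\hat p_0|=|\hat B_+\hat B_-|^{1/2}\le1+2.2M$. Every other pump harmonic obeys $|p_l|\le\Pi+2mH+H^2$, so that
\begin{equation}
|\xi_\pm'|\le3\Pi mH+H^2(\Pi+2m^2+mH)\le(0.9+0.23\eta)\,\eta P<\eta P .
\end{equation}
The function $\sqrt{1+x^2}-1$ is convex and vanishes at $x=0$, and $|n|\le3(n^2-1)/8$ for $|n|\ge3$. These two facts give
\begin{equation}
|1+i\sigma_n|\ge1+\frac{n^2-1}{8}(\Gamma-3|\hat\nu|),\qquad |n|\ge3 .\label{gap}
\end{equation}
In the sums defining $u_n'$, the terms free of $h$ occur only for $n=\pm3$, and they total at most $2\Pi m=0.6\Gamma H$. The terms of the $p_{l\neq0}$ that contain $h$ total at most $(4m+H)H$. Hence
\begin{equation}
\sum_{|n|\ge3}|u_n'|\le\frac{0.6\Gamma+|\hat p_0|+2\Pi+(4m+H)(2m+H)}{1+\Gamma-3|\hat\nu|}\,H\le\frac{1+0.6\Gamma+14.4M}{1+\Gamma-2.6M}\,H<H,
\end{equation}
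because $M\le\Gamma/80$. The map thus sends the set (\ref{set}) into itself. By Eq.~(\ref{gap}), $\sum n^2|u_n'|$ is uniformly bounded, so the image is relatively compact. Schauder's theorem \cite{Zeidler} provides a fixed point, and the corresponding fields are twice continuously differentiable.

The other two bounds also hold throughout the set (\ref{set}). Each of the first two terms of Eq.~(\ref{nuhat}) differs from its five-mode value by a fraction at most $(1+\epsilon)^2/(1-\epsilon)-1\le4\epsilon$. Since $|C\pm D|r_\pm I_\pm\le\sqrt P$, we obtain $|\hat\nu-\nu|\le5.25\eta\sqrt P$. It follows that $|\hat B_\pm-B_\pm|\le7.5\eta\sqrt P$, while $|B_\pm|\le1+2\sqrt P$. We evaluate $p_0$ with the sign of the weaker mode, for which the factor $(I_\pm/I_\mp)^{1/2}$ is at most 1 and changes by at most $1.2\epsilon$. This gives $|\hat p_0-p_0|\le12.9\eta\sqrt P$. Adding the change $2\epsilon M+H^2$ allowed in $(u*u)_0$ yields $|\hat\mu-\mu|\le15\eta M$ and completes the proof.

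In an experiment the pump and the walk-off are prescribed, say $\mu^\circ>1$ and $D_0^\circ$. We then include $Q$ and $D$ among the unknowns, after dividing $\xi_\pm$ and $h$ by their bounds so that the set (\ref{set}) is fixed. We update them to $Q-(\hat\mu-\mu^\circ)$ and $D-(\hat D_0-D_0^\circ)$, projected onto the rectangle $Q_1\le Q\le Q_2$, $|D-D_0^\circ|\le2Q_2/\rho$. The estimates above give $|\hat D_0-D|\le1.7Q/\rho$ and
\begin{equation}
1+5Q\ge\hat\mu\ge\frac{Q}{u_1u_{-1}}+2r_0u_1u_{-1}-\sqrt{r_0}\,H^2\ge2.8\sqrt{r_0Q}.\label{murange}
\end{equation}
For small $Q_1$ and $Q_2=E_0^2/7$ the update points inward on all four sides, so a fixed point has $\hat\mu=\mu^\circ$ and $\hat D_0=D_0^\circ$. Thus {\em a wave obeying (\ref{bounds}) exists for every walk-off and every pump above threshold with $12E_0^2\le\Gamma$}. We can also follow any given five-mode wave that is regular, in the sense that the map $\Phi:(Q,D)\mapsto(\mu,D_0)$ has nonzero Jacobian there. For large $\Gamma$ the update $\Phi^{-1}(\Phi^\circ+\Phi-\hat\Phi)$ sends a small disk around that point into itself. It yields exact waves, at the same pump and walk-off, that converge to the given one as $\Gamma\to\infty$.

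We now turn to the physical content of Eqs.~(\ref{sol}) and (\ref{R}). Both signal modes receive the same flux $Q$. Each loses $I_\pm$ through the mirrors and $P_\pm$ by generating its own second harmonic. The motion of the pattern Doppler shifts the two harmonics to the detunings $C\pm D$, and the mode whose harmonic is closer to resonance is the weaker one. The relation $I_+-I_-=P_--P_+$ is a form of the momentum balance that selects the velocity of cavity solitons \cite{Skryabin}. It can be written as $R^2-1=(r_--R^4r_+)I_-$. At fixed $D$ the ratio $R^2$ therefore moves monotonically from 1 to $\sqrt{r_-/r_+}$ as $Q$ increases. This limit is extremal at $D^2=1+C^2$, so that
\begin{equation}
\max(R^2,R^{-2})\le|C|+\sqrt{1+C^2}.\label{ceiling}
\end{equation}
The ceiling is sharp, being approached at these values of $D$ as $Q\to\infty$. For the exact waves it holds up to the factor $(1+\eta)/(1-\eta)$.

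The velocity is no longer tied to the convection. Equations (\ref{sol}) give
\begin{equation}
\frac{D_0}{D}=1-\frac{2}{\rho}\left[\frac{P_++P_-}{I_++I_-}-\frac CD\,\frac{I_+-I_-}{I_++I_-}\right],\label{vel}
\end{equation}
where, by Eq.~(\ref{R}), the second term in brackets lies between 0 and $4C^2$. Let $E_0\to\infty$ at fixed $D_0$, which forces $Q\to\infty$. The bracket diverges if $D$ stays bounded, so every wave moving with the walk-off ($D_0/D>0$) has $|D|\to\infty$. Then $r_+/r_-\to1$, $R\to1$, and Eq.~(\ref{vel}) requires $r_\pm I_\pm\to\rho/2$. Moreover $|p_0|\le1+2\sqrt P$, so that $E_0\simeq2I_\pm$ and $D^2\simeq E_0/\rho$. We find
\begin{equation}
|v|\simeq\frac{\sqrt{\gamma_s\gamma_pE_0}}{2k_c},\qquad |R^2-1|\simeq\frac{2|C|\rho^{3/2}}{(1+\rho)\sqrt{E_0}}.\label{large}
\end{equation}
Neither law contains the walk-off. The asymmetry, which grows linearly at threshold, reaches a maximum and then decays. For the full model these laws hold when the limit $\Gamma\to\infty$ is taken first.

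Equation (\ref{vel}) also shows that the symmetry can break with no convection at all. At any fixed $D\neq0$ its right-hand side goes from 1 to $-\infty$ as $Q$ increases. By (\ref{bounds}) this change of sign survives for large $\Gamma$. Including only $Q$ among the unknowns, we obtain {\em exact waves of any prescribed nonzero velocity at $\alpha_s=0$}, with unequal intensities if $C\ne0$. For example, take $\rho=C=D=1$, so that $\alpha_s=0$ means $\hat\nu=1/2$. At $Q=2$ we have $\nu\simeq0.37$ and $R^2\simeq1.53$, and at $Q=15/4$ we have $\nu=5/8$ and $R^2=5/3$. For $|\Delta_s|\ge400$ the bounds (\ref{bounds}) then guarantee such a wave, with $1.49<\hat I_+/\hat I_-<1.71$. A large detuning is not needed if $\rho$ is small. Indeed $\hat\nu=D(1+D^2-C^2)r_+r_-Q+O(Q^2)$ at any $\Delta_s<0$, so for $D^2>C^2-1$ the change of sign occurs at $\mu-1=O(\rho)$.

As $D\to0$, the five-mode waves with $D_0=0$ merge with the stationary rolls $I_\pm=I$. According to Eqs.~(\ref{R}) and (\ref{vel}), this happens at the pump $\mu_d=|1+I_d[(1+iC)^{-1}+2g_0]|$, where $I_d$ is the only positive root of
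\begin{equation}
2I(2I+1-C^2)=\rho(1+C^2)(2I+1+C^2).\label{drift}
\end{equation}
This is a drift bifurcation caused by the coupling of the modes $k_c$ and $2k_c$, a mechanism known from other pattern forming systems \cite{Drift}. The solution is simplest at pump resonance, $C=\Delta_p=0$, where $I_\pm=I$. With $Y=2I/[\rho(1+D^2)]$, Eqs.~(\ref{sol}) reduce to
\begin{equation}
D_0=D(1-Y),\qquad Y=\frac{2(\mu-1)}{\rho(3+2D^2)}.\label{res}
\end{equation}
For $D_0\ne0$ exactly one wave moves with the walk-off, and it has $Y<1$. For $D_0=0$ and $\mu>\mu_d=1+3\rho/2$ there are two moving waves, with $Y=1$ and $D=\pm\sqrt{(\mu-\mu_d)/\rho}$. All these waves are regular, since $\partial\mu/\partial Q>0$ and, at fixed $\mu$, $\partial D_0/\partial D=1-Y+4YD^2/(3+2D^2)>0$.

It remains to examine stability. We consider perturbations with the period of the wave, and call the wave stable if all eigenvalues have negative real part, except for a simple zero due to translation. In the moving frame we drop the constant phase $\varphi$ and write the signal perturbation as $\psi e^{\lambda\gamma_st}+\tilde\psi^*e^{\lambda^*\gamma_st}$, with $\psi=\sum\psi_ne^{in\theta}$ and $\tilde\psi=\sum\tilde\psi_ne^{-in\theta}$ summed over all integers. For ${\rm Re}\,\lambda>-\rho$ the pump perturbation can be eliminated, which leaves
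\begin{equation}
(\lambda+1+i\sigma+2A_s^*GA_s)\psi=A_p\tilde\psi\label{lin}
\end{equation}
and the equation with conjugate coefficients (at the same $\lambda$) and $\psi\leftrightarrow\tilde\psi$. The operators $\sigma$ and $G$ multiply the $n$th harmonic by $\sigma_n$ and $G_n=1/(g_n^{-1}+\lambda/\rho)$.

For large $\Gamma$ the five modes decide stability. To see this, take exact waves that converge to a five-mode wave as $\Gamma\to\infty$, and eigenvalues with ${\rm Re}\,\lambda\ge0$ and, by symmetry, ${\rm Im}\,\lambda\ge0$. Since ${\rm Re}\,G_n>0$, the $L^2$ norms obey $\|\psi\|\le\max|A_p|\,\|\tilde\psi\|$, and likewise with $\psi\leftrightarrow\tilde\psi$. Suppose that $|\lambda|\to\infty$. Then $|\lambda+1+i\sigma_n|$ diverges uniformly for $n\ne0$, so $\psi$ concentrates on $n=0$ and $\lambda=i|\Delta_s|+O(1)$. But then $|\lambda+1-i\sigma_n|$ diverges uniformly in $n$, because $n^2\ne2$. This gives $\|\tilde\psi\|/\|\psi\|\to0$, a contradiction. For bounded $\lambda$, the components $n\neq\pm1$ can be eliminated by a Neumann series, since their $|\sigma_n|$ diverge. The remaining $4\times4$ determinant is analytic in $\lambda$ and converges locally uniformly to that of the five-mode wave. By Hurwitz's theorem its zeros converge with their multiplicities, and translation keeps one of them at the origin. Stability thus carries over to the full model, and so does any eigenvalue with ${\rm Re}\,\lambda>0$. When $I_\pm=I$, the limiting equations are
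\begin{equation}
(\lambda+1\pm i\nu+2IG_{\pm2})\psi_{\pm1}+2IG_0(\psi_1+\psi_{-1})=p_0\tilde\psi_{\mp1}-g_\pm I\tilde\psi_{\pm1}\label{four}
\end{equation}
and their conjugates, with $p_0=1+i\nu+g_+I$. We put $z=\lambda/\rho$ below.

Consider first the rolls, $D=\nu=0$. Their exact counterparts follow by restricting the set (\ref{set}) to $\xi_+=\xi_-$ and $u_n=u_{-n}$. Even perturbations, $\psi_{-1}=\psi_1$, require the product of $\lambda+1+2IG_2+4IG_0$ and its conjugate counterpart to equal 1. This is impossible for ${\rm Re}\,\lambda\ge0$, where both factors have real part larger than 1. Odd perturbations give $z=0$ and
\begin{equation}
\rho^2z^3+2\rho(1+\rho)z^2+c_1z+2c_0=0,
\end{equation}
where $c_0=(1+\rho)J+\rho C^2-N$, $c_1=(1+\rho)^2+2\rho J+\rho^2C^2-N$, $J=1+2I$ and $N=(J^2+C^2)/(1+C^2)$. The equation $c_0=0$ is Eq.~(\ref{drift}), and $c_0<0$ for $I>I_d$, so the rolls are unstable above $\mu_d$. The other Routh-Hurwitz quantity is $(1+\rho)c_1-\rho c_0=(1+\rho)^3+\rho(1+\rho)J+\rho^3C^2-N$, which exceeds $c_0$ if $\rho\ge1$. In that case the rolls are stable for all $1<\mu<\mu_d$, whatever $C$ and $\Delta_p$.

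Consider next the resonant waves (\ref{res}) with $D\ne0$ and $0<Y\le1$, and assume $\rho\le2$. Equations (\ref{four}) split into the sectors $(\psi_{-1},\tilde\psi_{-1})=\pm(\tilde\psi_1,\psi_1)$. Set $c=1+D^2$, $K=Yc$, $s=1+z$, $\Sigma=s^2+D^2$ and $f=2/\rho-1\ge0$. In the variables $\psi_1+\tilde\psi_1$ and $-i(\psi_1-\tilde\psi_1)$, each sector gives
\begin{equation}
\Sigma\det\begin{pmatrix}d_1+Ks/\Sigma&KD/\Sigma-YD\\-KD/\Sigma&d_2+Ks/\Sigma\end{pmatrix}=\Sigma d_1d_2+Ks(d_1+d_2)+KY=0,\label{det}
\end{equation}
with $(d_1,d_2)=(z+2K/s,\,z-Y)$ for the upper sign and $(s+f+Y,\,s+f+2K/s)$ for the lower one. For the upper sign, Eq.~(\ref{det}) times $s$ is $z(z^4+e_1z^3+e_2z^2+e_3z+e_4)=0$, with the positive coefficients
\begin{eqnarray}
e_1&=&3-Y,\qquad e_2=c(1+4Y)+2-3Y,\nonumber\\
e_3&=&c(1+7Y-3Y^2)-2Y,\qquad e_4=K[3(1-Y)+2(1+Y)D^2].
\end{eqnarray}
The Routh-Hurwitz determinant $e_1e_2e_3-e_3^2-e_1^2e_4$ equals
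\begin{equation}
(2+15Y^2-9Y^3+Y^4)c^2+[6+Y(1-Y)(20-15Y+4Y^2)]c-6Y(1-Y)(2-Y).
\end{equation}
This is at least $2c^2+6c-3>0$, so the four nonzero roots are damped.

For the lower sign, Eq.~(\ref{det}) times $s$ is $sV(-s^2)+(2f+Y)U(-s^2)=0$, where
\begin{equation}
U(w)=(w-b)(w-D^2)-Kw,\qquad V(w)=U(w)-(q+K)(w-w_*).
\end{equation}
Here $b=2K(f+Y)/(2f+Y)$, $q=2K-b+f(f+Y)$, $T=2K+Y$ and $w_*=(qD^2+KT)/(q+K)$. By the Hermite-Biehler theorem \cite{Gantmacher}, all roots have ${\rm Re}\,s<0$ if the zeros of $U$ and $V$ are positive and interlace, the smallest being a zero of $U$. Since $U(0)>0$ and $w_*>0$, it suffices to show that $U(w_*)<0$, that is,
\begin{equation}
(w_*-b)(T-D^2)<qD^2+KT.\label{HB}
\end{equation}
If $T\le D^2$, then $w_*\ge T>b$ and the inequality holds. If $T>D^2$, we use $K\le b\le2K$, $2K-b\le q$ and $Y\le K$, which give $w_*-b\le K+qD^2/(q+K)$ and $T\le3K$. Since $4qK\le(q+K)^2$, the left side of (\ref{HB}) is at most $K(T-D^2)+\frac34(q+K)D^2$, and the inequality holds again.

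These waves are therefore stable at every pump. Being also regular, they persist as stable solutions of Eqs.~(\ref{model}) when $|C|$, $|\Delta_p|$ and $1/|\Delta_s|$ are small enough, depending on $\mu$, $D_0$ and $\rho\le2$. Applied to the two waves with $Y=1$, this shows that {\em for any $\mu>1+3\rho/2$ and sufficiently weak walk-off, two stable waves moving in opposite directions coexist}. For $C\neq0$ and large enough $\Gamma$ they have opposite asymmetries, by Eq.~(\ref{R}). Since $C-\Delta_p=4|\Delta_s|a_p/a_s$, this regime requires a small ratio $a_p/a_s$, as in a dispersive resonator with weak pump dispersion.

In conclusion, we have extended the theory of nonlinear symmetry breaking in the DOPO from the vicinity of threshold to finite amplitude, with closed expressions whose error in the full model is explicitly bounded. They give a sharp ceiling for the intensity ratio and a square-root law for the velocity. They also show that convection acts as a bias on a symmetry breaking that can occur spontaneously, and that it then allows a stable wave to travel upstream. At a given detuning our bounds cover a finite range of intensities, and we have not addressed uniqueness in the full model or stability against long-wavelength and two-dimensional perturbations. The drift threshold (\ref{drift}) could be tested by measuring the imbalance of the two signal beams in a resonator with compensated walk-off.

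\end{document}
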